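# NONHYPERBOLIC DEHN FILLINGS FROM CLOSED 3-BRAIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of three theorems of Eudave-Muñoz and Wu on pairs of nonhyperbolic Dehn fillings. All the examples are double branched covers of closed 3-braids with one or two balls removed, and their fillings are read off from the braid words. One ideal octahedron, together with Thurston's Dehn surgery theorem, shows that each of the three families contains infinitely many hyperbolic manifolds.

## §1. Introduction

A compact orientable 3-manifold will be called *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. We write $M(r)$ for the Dehn filling of $M$ along a slope $r$ on a boundary torus $T_0$, and $\Delta(r_1,r_2)$ for the minimal intersection number of two slopes on $T_0$. A manifold is *reducible*, *$\partial$-reducible*, *annular* or *toroidal* if it contains an essential sphere, disk, annulus or torus, respectively. Each of these properties rules out hyperbolicity. We prove the following theorems of Eudave-Muñoz and Wu [EW], keeping their numbering.

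**Theorem 0.1.** *Infinitely many hyperbolic manifolds $M$ carry slopes with $\Delta(r_1,r_2)=2$ for which $M(r_1)$ is both toroidal and annular, while $M(r_2)$ is both reducible and $\partial$-reducible.*

**Theorem 0.2.** *Infinitely many hyperbolic manifolds $M$ bounded by two tori carry slopes with $\Delta(r_1,r_2)=1$ for which $M(r_1)$ and $M(r_2)$ are reducible.*

**Theorem 0.3.** *Infinitely many hyperbolic manifolds $M$ carry slopes with $\Delta(r_1,r_2)=3$ for which $M(r_1)$ is reducible and $M(r_2)$ is toroidal.*

These are contained in Theorems 3.2, 4.2 and 5.2. Single examples for the first two were known from Hayashi and Motegi [HM] and from Gordon and Litherland [GLi]. See [Go] for a survey.

The proofs in [EW] treat three families of tangles separately. Most of the work goes into excluding essential surfaces and telling the manifolds apart. It uses the cyclic surgery theorem, several theorems on reducible and toroidal fillings, the equivariant sphere and torus theorems, and the hyperbolization of Haken manifolds. Theorem 0.3 can also be read from Martelli and Petronio's computer-assisted classification of the fillings of the 3-chain link [MP, Theorems 1.2 and 1.3]. That classification was extended to the minimally twisted 5-chain link in [MPR] and [Ro]. It cannot give Theorem 0.2, since no cusped hyperbolic filling of that link has two reducible fillings [Ro, Theorem 1].

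Here each family is obtained from a fixed manifold $W_j$ by filling two boundary tori along slopes that tend to infinity together. One calculation shows that $W_1,W_2,W_3$ are hyperbolic, and each theorem then takes a few lines. Apart from standard facts about double branched covers and hyperbolic volume, we quote only the two results of Thurston stated in §2. The argument gives hyperbolicity for all large values of the parameter, which suffices for the three theorems. It does not give the explicit range obtained in [EW].

The families are modeled on those of [EW], and the ingredients have other sources as well. The relation between closed 3-braids and surgeries on chain links is well known; see [BS]. Under it $W_1$ and $W_3$ become chain link exteriors, whose hyperbolicity is due to Thurston [Th] and to Neumann and Reid [NR], though we do not use this. Baker [Ba] combined opposite twisting on punctured torus fibers with the Dehn surgery theorem. The stack of octahedra in Lemma 2.3 appears in [RPP, §4], and its deformation is the one used for the Whitehead link in [NR]. What this paper adds is the common description of the three families, and in particular the use of the braid axis in $W_2$, which brings Theorem 0.2 within the same argument.

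## §2. Closed 3-braids and three hyperbolic manifolds

In this section we define $W_1,W_2,W_3$ and prove that they are hyperbolic. Let $\sigma_1,\sigma_2$ be the standard generators of the 3-string braid group, and let $\delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ be the half twist. Conjugation by $\delta$ interchanges $\sigma_1$ and $\sigma_2$, so $\delta^2$ is central. Multiplying the identities $\sigma_2^{-1}\delta=\sigma_1\sigma_2$ and $\sigma_1^{-1}\delta=\sigma_2\sigma_1$ alternately gives

$$\sigma_2^{-2}\delta^2=\sigma_1\sigma_2^2\sigma_1,\qquad \sigma_2^{-3}\delta^3=\sigma_1\sigma_2^2\sigma_1^2\sigma_2. \tag{1}$$

The same identities hold with the indices interchanged.

We allow braid words to contain *boxes* $[\sigma_j]$. At a box, strings $j$ and $j+1$ run in parallel through a small ball, whose interior is deleted. For such a word $\omega$, let $\Sigma(\omega)$ be the double cover of the punctured 3-sphere branched along the closure of $\omega$. Let $\Sigma^+(\omega)$ be the double cover branched along the closure *together with the braid axis*.

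Each box gives a boundary torus. Inserting $\sigma_j^k$ in the box is a Dehn filling, along a slope which we call $k$. Inserting a cap and a cup is the filling along a slope $\infty$. We have $\Delta(k,l)=|k-l|$ and $\Delta(k,\infty)=1$; see [Mo2]. The manifolds are unchanged when $\omega$ is permuted cyclically, and when a power of $\sigma_j$ is absorbed into an adjacent box $[\sigma_j]$.

**Lemma 2.1.** *(1) $\Sigma(\sigma_1^2\sigma_2^3)\cong RP^3\,\#\,L(3,1)$, and $\Sigma(\sigma_1^2[\sigma_2])\cong RP^3\,\#\,(S^1\times D^2)$.*

*(2) If $|a|,|b|,|c|,|d|\ge2$, then $\Sigma(\sigma_1^a\sigma_2^b\sigma_1^c\sigma_2^d)$ is toroidal, and $\Sigma(\sigma_1^a\sigma_2^b\sigma_1^c[\sigma_2])$ is toroidal and annular.*

*Proof.* Draw the closed braid in the plane, and take a circle along the middle string which separates the letters with index 1 from those with index 2.

In (1) the circle meets the diagram twice. It exhibits the connected sum of a Hopf link with a trefoil, or with a trivial 2-string tangle. Their double covers are $RP^3$, $L(3,1)$ and a solid torus.

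In (2) the circle meets the diagram four times, and on each side is a Montesinos tangle made of two twist regions. So the cover is the union, along a torus $T$, of two Seifert fiber spaces over the disk, with exceptional fibers of orders $|a|,|c|$ and $|b|,|d|$ [Mo1]. When a box replaces $\sigma_2^d$, a neighborhood of the last fiber is removed. Each piece has incompressible boundary and neither is $T^2\times I$, so $T$ is essential.

In the case with a box, take a vertical annulus in the second piece which has its boundary on the box torus and separates the exceptional fiber from $T$. It is incompressible. It is not boundary parallel, because it winds $|b|$ times around the solid torus on one side, and the other side contains $T$. $\square$

Now put

$$W_1=\Sigma([\sigma_1][\sigma_2][\sigma_1][\sigma_2]\,\delta^2),\qquad W_2=\Sigma^+([\sigma_1][\sigma_2][\sigma_1][\sigma_2]),\qquad W_3=\Sigma([\sigma_1][\sigma_2][\sigma_1]\,\delta^3).$$

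We will use the following two results.

**Gluing criterion** ([Th, Chapter 4], [NZ]). *Let the interior of an orientable manifold $N$ bounded by tori be glued from finitely many positively oriented ideal hyperbolic tetrahedra. Assume the edge conditions: around each edge the shape parameters have product $1$ and the angles have sum $2\pi$. For a curve $r$ on a cusp torus, let $H(r)$ be the logarithm of the derivative of its holonomy, with imaginary part the rotation accumulated along $r$. If all cusp tori but one are Euclidean, and a slope $r$ on that one has $H(r)=\pm2\pi i$, then $N(r)$ is hyperbolic.*

**Dehn surgery theorem** ([Th, 5.8.2 and 6.5.6], [NZ]). *Let $W$ be hyperbolic. Let $M_p$ be a sequence of fillings of a fixed nonempty set of its boundary tori, in which no slope is used twice. Then $M_p$ is hyperbolic for large $p$, and its volume is less than that of $W$ and converges to it.*

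Since volume is a topological invariant, such a sequence contains infinitely many different hyperbolic manifolds.

Let $F=(\mathbb C-\mathbb Z[i])/\mathbb Z[i]$ be the square punctured torus, with coordinate $v$. Let $\alpha_k\subset F$ be the curve $\operatorname{Im}v=\frac12$ for even $k$, and the curve $\operatorname{Re}v=\frac12$ for odd $k$. Put

$$X=(F\times\mathbb R)-\bigcup_{k\in\mathbb Z}\alpha_k\times\{k\}.$$

The maps $g(v,t)=(iv,t+1)$ and $h(v,t)=(-v,t)$ preserve $X$ and its orientation. For $m\equiv n \pmod 2$, the group they generate contains $\gamma_{m,n}(v,t)=(i^mv,t+n)$.

On the universal cover of the cylinder $|v|=\epsilon$ around the puncture we use coordinates $(s,t)$, where $v=\epsilon e^{i\pi s/2}$. There $g$ and $h$ lift to the translations $(1,1)$ and $(2,0)$, which generate a lattice $\Lambda$. The cusp torus of $X/\gamma_{m,n}$ at the puncture is the quotient of this plane by $(4,0)$ and $(m,n)$.

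**Lemma 2.2.** *The interiors of $W_1$, $W_2$, $W_3$ are obtained from $X/\gamma_{2,4}$, $X/\gamma_{2,4}$, $X/\gamma_{3,3}$ by filling the cusp at the puncture along the slopes $(2,4)$, $(0,8)$, $(3,3)$, respectively.*

*Proof.* The Weierstrass function $\wp:F\to\mathbb C$ is a double cover branched over three real points $-e,0,e$. It satisfies $\wp(iv)=-\wp(v)$, and it maps $\alpha_0$ and $\alpha_1$ onto $[-e,0]$ and $[0,e]$.

Consider a word consisting of $n$ alternating boxes followed by $\delta^m$, where $m\equiv n\pmod 2$. The braid $\delta$ is traced by rotating $\mathbb C$ through the angle $\pi$. Undoing the rotation identifies the complement of the axis with $\mathbb C\times\mathbb R$ modulo $(u,t)\mapsto((-1)^mu,t+n)$. The strings become the vertical lines over $-e,0,e$. Shrink each box to a horizontal segment joining its two strings; these segments are the images of the curves $\alpha_k\times\{k\}$.

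A meridian $\mu$ of the axis becomes a helix near infinity, which rises by $n$ while turning through $\pm m\pi$. Since $\wp$ has a double pole, $\mu$ lifts to a path with displacement $(\pm m,n)$ in the $(s,t)$-plane. The reflection $v\mapsto\bar v$ preserves $X$, so we may take the sign to be positive.

A double cover of the solid torus branched along the strings is determined by whether $\mu$ lifts to a closed curve. With the segments removed, the cover is $X/\gamma_{m,n}$ if it does, and $X/h\gamma_{m,n}=X/\gamma_{m+2,n}$ if it does not. For $W_1$ and $W_3$ the axis is not in the branch set. So we are in the first case, and restoring the axis fills along the lift $(m,n)$ of $\mu$. For $W_2$ we have $(m,n)=(0,4)$ and are in the second case. The filling slope is then the curve $(0,8)$ which double covers $\mu$. $\square$

**Lemma 2.3.** *Let $x,y$ be complex numbers with positive real parts such that*

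$$y-x=i(1-xy). \tag{2}$$

*Then $X$ can be glued from positively oriented ideal tetrahedra, invariantly under $g$ and $h$, so that the edge conditions hold and the cusps around the curves $\alpha_k\times\{k\}$ are Euclidean. At the puncture,*

$$H(m,n)=m\log x+n\log y\qquad\text{for }(m,n)\in\Lambda,$$

*where $\log$ is the principal branch.*

*Proof.* Put $z=ix$. Then $\operatorname{Im}z>0$, and (2) says that $y=-i(z-1)/(z+1)$. Conversely, every $z$ in the upper half plane gives such a pair $x,y$.

*The octahedron.* The space $X$ is the union of the translates under $g$ of the block $X_0=X\cap(F\times[0,1])$. Cut $X_0$ along the vertical walls over the lines $\operatorname{Re}v\in\mathbb Z$ and $\operatorname{Im}v\in\mathbb Z$. The result is a cube with six disjoint segments deleted: the four vertical edges, the midline $\alpha_0$ of the bottom, and the midline $\alpha_1$ of the top. Shrinking each segment to a point turns the cube into an ideal octahedron.

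Realize it in the upper half space model, with coordinate $w$ at infinity. Place the edges over $v=0,\,1,\,1+i,\,i$ at $w=1,\,z,\,-1,\,-z$, the bottom midline at $0$, and the top midline at $\infty$. The octahedron is a union of four positively oriented tetrahedra around the geodesic $(0,\infty)$, with parameters $z,-1/z,z,-1/z$ along that geodesic. Its walls are paired by

$$(\infty,1,z)\to(\infty,-z,-1),\qquad (0,1,-z)\to(0,z,-1).$$

The map $h$ acts on it as the isometry $w\mapsto-w$. Carry this shape to the other blocks by $g$, and glue faces by the isometries that match their ideal vertices.

*The edges.* The cusp torus around $\alpha_k\times\{k\}$ consists of the link of $0$ in the block above and the link of $\infty$ in the block below. These are the parallelograms with vertices $1,1/z,-1,-1/z$ (in the coordinate $1/w$) and $1,z,-1,-z$. In each, the wall pairing identifies two opposite sides by a translation, producing a flat cylinder. Scaled to the same circumference, the two cylinders fit together into a flat torus. Hence this cusp is Euclidean, and the edge conditions hold at the edges that end in it.

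There is one other edge at level $k$, the lattice line parallel to $\alpha_k$. It is formed by the edges $(1,z),(-1,-z)$ of the block above and $(z,-1),(-z,1)$ of the block below. Opposite edges of an ideal tetrahedron have equal parameters, so the parameters here are $z,z,-1/z,-1/z$. Their product is $1$ and their arguments sum to $2\pi$.

*The holonomy.* The $(s,t)$-plane is tiled by unit squares, which are links of vertices of the octahedra. The tile $A=[0,1]\times[0,1]$ is the link of the vertex $1$ of $X_0$, and $B=[1,2]\times[0,1]$ is the link of the vertex $z$. The lattice $\Lambda$ acts by similarities, and the translates of $A$ and $B$ form a checkerboard.

Each corner of a tile lies on an edge of the octahedron. The table lists the other endpoint of that edge, followed by its image under $w\mapsto1/(w-1)$ for $A$, and under $w\mapsto1/(w-z)$ for $B$. These images give the shapes of the tiles.

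| tile | lower left | lower right | upper left | upper right |
|---|---|---|---|---|
| $A$ | $z\mapsto\frac1{z-1}$ | $0\mapsto-1$ | $\infty\mapsto0$ | $-z\mapsto\frac{-1}{z+1}$ |
| $B$ | $0\mapsto\frac{-1}{z}$ | $1\mapsto\frac1{1-z}$ | $-1\mapsto\frac{-1}{z+1}$ | $\infty\mapsto0$ |

Regard the sides as vectors, directed by increasing $s$ or $t$. Their ratios are

$$A:\quad\frac{\text{right}}{\text{left}}=-\frac{z(z-1)}{z+1}=xy,\qquad\frac{\text{top}}{\text{bottom}}=\frac{z-1}{z(z+1)}=\frac yx,$$

$$B:\quad\frac{\text{right}}{\text{left}}=\frac{z(z+1)}{z-1}=\frac xy,\qquad\frac{\text{top}}{\text{bottom}}=-\frac{z(z-1)}{z+1}=xy.$$

Each of the translations $(2,0)$ and $(0,2)$ crosses one tile of each kind, so their holonomies have derivatives $x^2$ and $y^2$. At $z=i$ we have $x=y=1$, all tiles are squares, and $H=0$. By continuity in $z$, it follows that $H(2,0)=2\log x$ and $H(0,2)=2\log y$. Since $H$ is additive on $\Lambda$, the formula follows. $\square$

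**Theorem 2.4.** *The manifolds $W_1$, $W_2$, $W_3$ are hyperbolic.*

*Proof.* By Lemmas 2.2 and 2.3 and the gluing criterion, it suffices to solve (2) together with $m\log x+n\log y=2\pi i$, with $x,y$ in the right half plane, for each of the three slopes $(m,n)$.

For $(2,4)$, let $y=\rho e^{i\phi}$ be the root of $y+y^{-1}=1+i$ with $\rho>1$. Then $(\rho+\rho^{-1})\cos\phi=(\rho-\rho^{-1})\sin\phi=1$, so $\pi/3<\phi<\pi/2$. Put $x=-y^{-2}$, whose argument $\pi-2\phi$ lies in $(0,\pi/3)$. Then $\log x+2\log y=\pi i$, and

$$y-x=(y-1+y^{-1})(1+y^{-1})=i(1-xy).$$

For $(0,8)$, take $x=\tan(\pi/8)$. Then (2) gives $y=(x+i)/(1+ix)=e^{i\pi/4}$.

For $(3,3)$, take $x=\rho^{-1}e^{i\pi/3}$ and $y=\rho e^{i\pi/3}$, where $\rho>0$ and $\rho-\rho^{-1}=\sqrt3$. Then $\log x+\log y=2\pi i/3$, and both sides of (2) equal $\sqrt3\,e^{i\pi/3}$. $\square$

## §3. Toroidal and annular fillings at distance two from reducible ones

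In this section we prove Theorem 0.1. For $p\ge2$ let

$$M_p=\Sigma(\sigma_1^{p-1}[\sigma_2]\,\sigma_1^{-p-1}[\sigma_2]\,\delta^2),$$

and let $T_0$ be the torus of the first box.

**Lemma 3.1.** *(1) $M_p(0)\cong RP^3\,\#\,(S^1\times D^2)$.*

*(2) $M_p(-2)\cong\Sigma(\sigma_1^p\sigma_2^2\sigma_1^{-p}[\sigma_2])$.*

*Proof.* Permute cyclically to bring $\delta^2$ to the front, and apply (1). For the slope $0$ the word becomes

$$\delta^2\sigma_1^{-2}[\sigma_2]=\sigma_2\sigma_1^2\sigma_2[\sigma_2].$$

Both letters $\sigma_2$ can be absorbed into the box, and Lemma 2.1(1) applies. For the slope $-2$ the word becomes

$$\sigma_1^{p-1}(\sigma_2^{-2}\delta^2)\sigma_1^{-p-1}[\sigma_2]=\sigma_1^p\sigma_2^2\sigma_1^{-p}[\sigma_2].\qquad\square$$

**Theorem 3.2.** *For large $p$ the manifolds $M_p$ are hyperbolic, and infinitely many of them are distinct. The filling $M_p(-2)$ is toroidal and annular, $M_p(0)$ is reducible and $\partial$-reducible, and $\Delta(-2,0)=2$.*

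*Proof.* The manifold $M_p$ is obtained from $W_1$ by filling the two boxes $[\sigma_1]$ along the slopes $p-1$ and $-p-1$. So the first assertion follows from Theorem 2.4 and the Dehn surgery theorem. The second follows from Lemmas 3.1 and 2.1(2). $\square$

## §4. Pairs of reducible fillings

In this section we prove Theorem 0.2. Now let

$$M_p=\Sigma^+(\sigma_1^{p}[\sigma_2]\,\sigma_1^{-p}[\sigma_2]).$$

Its boundary consists of two tori. Let $T_0$ be that of the first box.

**Lemma 4.1.** *Both $M_p(0)$ and $M_p(\infty)$ are reducible.*

*Proof.* Suppose a closed component of the branch set bounds a disk which misses the remaining box and meets the rest of the branch set transversely in one point. A neighborhood of the disk is a ball containing a Hopf link summand, so it lifts to a punctured $RP^3$. The sphere bounding this lift is essential, since its other side contains a boundary torus. It therefore suffices to find such a disk for each slope.

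For the slope $0$, the two powers of $\sigma_1$ cancel. The first string closes up to a circle bounding a disk which meets only the axis, in one point.

For the slope $\infty$, take the disk bounded by the axis at the level between the cap and the cup. It meets only the first string, in one point. $\square$

**Theorem 4.2.** *For large $p$ the manifolds $M_p$ are hyperbolic, and infinitely many of them are distinct. Each is bounded by two tori and has reducible fillings $M_p(0)$ and $M_p(\infty)$, with $\Delta(0,\infty)=1$.*

*Proof.* The manifold $M_p$ is obtained from $W_2$ by filling the two boxes $[\sigma_1]$ along the slopes $p$ and $-p$. Apply Theorem 2.4, the Dehn surgery theorem, and Lemma 4.1. $\square$

## §5. Reducible and toroidal fillings at distance three

In this section we prove Theorem 0.3. For $p\ge2$ let

$$M_p=\Sigma(\sigma_1^{p-1}[\sigma_2]\,\sigma_1^{-p-3}\delta^3).$$

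**Lemma 5.1.** *(1) $M_p(0)\cong RP^3\,\#\,L(3,1)$.*

*(2) $M_p(-3)\cong\Sigma(\sigma_1^p\sigma_2^2\sigma_1^2\sigma_2^{-p-2})$.*

*Proof.* We again use (1). For the slope $0$ the word is

$$\sigma_1^{-1}(\sigma_1^{-3}\delta^3)=\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2^2\sigma_1.$$

This is conjugate to $\sigma_1^2\sigma_2^3$, and Lemma 2.1(1) applies. For the slope $-3$ the word is

$$\sigma_1^{p-1}\sigma_2^{-3}\sigma_1^{-p-3}\delta^3=\sigma_1^{p-1}(\sigma_2^{-3}\delta^3)\sigma_2^{-p-3}=\sigma_1^p\sigma_2^2\sigma_1^2\sigma_2^{-p-2}.\qquad\square$$

**Theorem 5.2.** *For large $p$ the manifolds $M_p$ are hyperbolic, and infinitely many of them are distinct. The filling $M_p(0)$ is reducible, $M_p(-3)$ is toroidal, and $\Delta(0,-3)=3$.*

*Proof.* The manifold $M_p$ is obtained from $W_3$ by filling the two boxes $[\sigma_1]$ along the slopes $p-1$ and $-p-3$. Apply Theorem 2.4, the Dehn surgery theorem, and Lemmas 5.1 and 2.1(2). $\square$
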